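\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{proposition}{\underline{Proposition}}
\newtheorem{corollary}{\underline{Corollary}}
\newtheorem{remark}{\underline{Remark}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\begin{document}
\title{Optimal Transmit Rank in MIMO Integrated Sensing and Communication via Power Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the transmit covariance matrix that minimizes the \emph{posterior Cram\'er-Rao bound (PCRB)} under a rate constraint in a multiple-input multiple-output (MIMO) integrated sensing and communication (ISAC) system. The main result of Xu and Zhang states that this problem is equivalent to a convex one, and that its solution has rank one if the rate constraint is inactive and rank at most that of the communication channel if it is active. We give a simpler proof in two steps. First, one completed square yields the PCRB, its upper bound, the convex formulation, and the gradient. Next, the rank bound follows from a single \emph{power exchange}: a covariance matrix of larger rank contains a beam that the user cannot receive, whose power is better spent on the best sensing beam. The original proof relies on two non-degeneracy conditions, and we show by example that the rank statements are false without them. The condition asserted there to hold almost surely is proved to do so for every user with at least two antennas, and can fail with positive probability for a single-antenna user. Finally, with no such condition, every channel of rank at least two is shown to admit an optimal solution that obeys the rank bound.
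\end{abstract}
\begin{IEEEkeywords}
Integrated sensing and communication, posterior Cram\'er-Rao bound (PCRB), transmit covariance matrix, rank.
\end{IEEEkeywords}

\section{Introduction}
In integrated sensing and communication (ISAC), a base station (BS) uses one signal both to deliver data and to probe a target. If the target's angle is random with a known distribution, the sensing accuracy can be measured by the posterior Cram\'er-Rao bound (PCRB) \cite{VanTrees}. The signal then has to illuminate a continuum of possible angles, so one might expect it to need many beams, i.e., a covariance matrix of high rank.

Xu and Zhang \cite{XZ} studied this question for a multiple-input multiple-output (MIMO) link with channel $\bm H$, by minimizing the PCRB under rate and power constraints. Their main result has three parts:
(i) the problem is equivalent to a convex problem;
(ii) if the multiplier of the rate constraint is zero, a single beam along the principal eigenvector $\bm q_1$ of a certain matrix $\bm D^\star$ is optimal;
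(iii) if the multiplier is positive, the optimal covariance matrix has rank at most $\rank(\bm H)$.
They also bound the PCRB from above, and compare it with the average Cram\'er-Rao bound (CRB).

Existing proofs of such rank bounds fall into two classes. The first class analyzes the dual problem. The proof in \cite{XZ} lifts the problem to a matrix inequality, introduces four dual variables, and examines the Karush-Kuhn-Tucker (KKT) conditions. It then shows by an unboundedness argument that a dual matrix is positive definite, whitens the channel by that matrix, and invokes water-filling, in the manner of Zhang and Ho \cite{SWIPT}. Wang and Zhang \cite{WZ} recently treated random user locations, in a model whose sensing objective is linear. They keep the unboundedness argument and the whitening, and replace water-filling by a KKT system for the whitened problem. Duality is also used in \cite{XZ2} to show that at most one dedicated sensing beam is needed when the user has a single antenna.

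The second class uses the rank reduction technique of Pataki \cite{Pataki} and of Huang and Palomar \cite{HP}. Building on it, Attiah and Yu \cite{AY} showed that for one target and $K$ single-antenna users, $K+2$ beams suffice if the users cancel the sensing interference, and $\lfloor\sqrt{K^2+4}\rfloor$ beams suffice otherwise. Such arguments produce one solution of low rank, whereas (iii) restricts every optimal solution.

In this paper, we perturb the covariance matrix directly. The contributions are the following.
\begin{itemize}
\item First, we write the sensing objective as a minimum of linear functions. This gives (i) at once, and reduces the double-integral computation in \cite[App.~A]{XZ} to the positivity of an outer product.
\item Next, we prove (iii) by one exchange of power between two beams, and (ii) by a similar step. The proofs need no matrix dual variable, KKT system, whitening, or water-filling. The only dual quantity is the scalar that appears in the statements.
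\item Finally, we settle the hypotheses. The proof of (ii) in \cite{XZ} tacitly needs the principal eigenvalue to be simple. The proof of (iii) takes $\bm H\bm q_1\neq\bm 0$ to hold almost surely, although $\bm q_1$ depends on $\bm H$. \emph{Without these conditions, (ii) and (iii) are false}, so we state them explicitly. We prove the almost-sure claim for users with at least two antennas, and disprove it for users with one. We also give a rank bound that needs neither condition.
\end{itemize}

The tools themselves are classical. A Schur complement is a partial minimum of a quadratic form \cite[App.~A.5.5]{BV}, and Attiah and Yu \cite{AY2} used a variational form of the PCRB for ISAC beamforming. The exchange step is akin to vertex exchange in experimental design \cite{Bohning}. The unconditional bound adapts the dimension count of \cite{Pataki,HP}, and its closest precedent is \cite{AY}.

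Section~\ref{sec_sys} recalls the model, and Section~\ref{sec_PCRB} derives the PCRB and its bounds. Section~\ref{sec_pro} states the optimization problem, and Section~\ref{sec_sol} proves the main result. Section~\ref{sec_ex} gives the counterexamples, and Section~\ref{sec_con} concludes.

\textit{Notations:} We write $(\cdot)^*$ for the conjugate, $(\cdot)^H$ for the conjugate transpose, and $\adj(\cdot)$ for the adjugate. A dot denotes the derivative in $\theta$, and $\mathbb E$ the expectation over $\theta$. A \emph{principal eigenvector} of a Hermitian matrix is a unit eigenvector for its largest eigenvalue. We set $1/0=\infty$.

\section{System Model}\label{sec_sys}
We use the model of \cite{XZ}. The BS has $N_t$ transmit and $N_r$ receive antennas, and the user has $N_u$ antennas.\footnote{We exclude $N_t=N_r=1$, where the echo does not depend on the angle and full power is trivially optimal.} For a power budget $P>0$, the transmit covariance matrix belongs to
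\begin{equation}
\mathcal W=\{\bm W\succeq\bm 0:\ \tr(\bm W)\le P\}.
\end{equation}
Over the channel $\bm H\in\mathbb C^{N_u\times N_t}$ with noise power $\sigma_c^2$, the rate is the concave function
\begin{equation}
R(\bm W)=\log_2\det\left(\bm I_{N_u}+\bm H\bm W\bm H^H/\sigma_c^2\right).
\end{equation}

The target's angle $\theta$ has a density $p_\Theta$ with Fisher information $J_p=\mathbb E[(\partial\ln p_\Theta/\partial\theta)^2]\in(0,\infty)$. This covers the Gaussian mixtures of \cite{XZ}. The steering vectors $\bm a=\bm a(\theta)\in\mathbb C^{N_t}$ and $\bm b=\bm b(\theta)\in\mathbb C^{N_r}$ have entries
\begin{equation}
a_n=e^{-j(N_t-2n+1)u},\qquad b_m=e^{-j(N_r-2m+1)u},
\end{equation}
where $u=\kappa\sin\theta$, and $\kappa>0$ is fixed by the antenna spacing, wavelength, and elevation. By symmetry, $\bm a^H\dot{\bm a}=\bm b^H\dot{\bm b}=0$.

Over $L$ symbols the BS sends $\bm X$, whose sample covariance matrix $\bm X\bm X^H/L$ is identified with $\bm W$. It observes the echo $\bm M=\alpha\bm b\bm a^H\bm X$ in white complex Gaussian noise of power $\sigma_s^2$. The coefficient $\alpha=\alpha_R+j\alpha_I\neq0$ is unknown and deterministic. We put $\gamma=2|\alpha|^2L/\sigma_s^2$ and
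\begin{align}
\bm A_1&=\mathbb E[\|\dot{\bm b}\|^2\bm a\bm a^H], & \bm A_2&=N_r\mathbb E[\dot{\bm a}\dot{\bm a}^H],\nonumber\\
\bm A_3&=N_r\mathbb E[\dot{\bm a}\bm a^H], & \bm A_4&=N_r\mathbb E[\bm a\bm a^H].
\end{align}
Here $\bm A_4\succ\bm 0$, because for $\bm v\ne\bm 0$ the function $\bm v^H\bm a$ is a nonzero trigonometric polynomial in $u$, and so vanishes at only countably many $\theta$.

\section{Sensing Performance Characterization via a Completed Square}\label{sec_PCRB}
\subsection{Variational Form of PCRB}
The Fisher information matrix $\bm F$ of $\bm\zeta=[\theta,\alpha_R,\alpha_I]^T$ in this Gaussian model is given by
\begin{equation}\label{FIM}
\bm x^T\bm F\bm x=J_px_1^2+\frac{2}{\sigma_s^2}\mathbb E\Big\|\sum_{i=1}^3x_i\frac{\partial\bm M}{\partial\zeta_i}\Big\|_F^2,\quad \bm x\in\mathbb R^3.
\end{equation}
It is positive definite for $\bm W\ne\bm 0$. The reciprocal of $\mathrm{PCRB}_\theta=[\bm F^{-1}]_{1,1}$ is therefore the minimum of (\ref{FIM}) subject to $x_1=1$.

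With $x_1=1$ and $x_2+jx_3=\alpha z^*$, the sum in (\ref{FIM}) equals $\alpha[\dot{\bm b}\bm a^H+\bm b(\dot{\bm a}+z\bm a)^H]\bm X$. Since $\bm b^H\dot{\bm b}=0$, we obtain
\begin{equation}\label{PCRB}
\mathrm{PCRB}_\theta=\frac1{J_p+\gamma g(\bm W)},\quad g(\bm W)=\min_{z\in\mathbb C}\tr(\bm D(z)\bm W),
\end{equation}
where
\begin{align}
\bm D(z)&=\bm A_1+N_r\mathbb E\big[(\dot{\bm a}+z\bm a)(\dot{\bm a}+z\bm a)^H\big]\label{D}\\
&=\bm A_1+\bm A_2+z^*\bm A_3+z\bm A_3^H+|z|^2\bm A_4.\nonumber
\end{align}
We use (\ref{PCRB}) at $\bm W=\bm 0$ as well. Completing the square shows that, for every nonzero $\bm W\succeq\bm 0$ and \emph{every} $z\in\mathbb C$,
\begin{equation}\label{square}
g(\bm W)=\tr(\bm D(z)\bm W)-\frac{|\tr((\bm A_3+z\bm A_4)\bm W)|^2}{\tr(\bm A_4\bm W)}.
\end{equation}
The choice $z=0$ gives the PCRB expression of \cite{XZ}.

\subsection{Upper Bound and Effect of Prior Information}
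Following \cite{XZ}, let $\mathrm{CRB}_\theta(\theta)=1/(\gamma\|\dot{\bm b}\|^2\bm a^H\bm W\bm a)$.

\begin{proposition}[{cf.\ \cite[Prop.~1 and Sec.~III-C]{XZ}}]\label{prop_bound}
For every $\bm W\succeq\bm 0$,
\begin{equation}\label{chain}
\mathrm{PCRB}_\theta\le\frac1{J_p+\gamma\tr(\bm A_1\bm W)}\le\mathbb E[\mathrm{CRB}_\theta(\theta)].
\end{equation}
\end{proposition}
\begin{IEEEproof}
By (\ref{D}), $\bm D(z)\succeq\bm A_1$ for all $z$, which gives the first inequality. Jensen's inequality gives $\mathbb E[\mathrm{CRB}_\theta(\theta)]\ge1/(\gamma\tr(\bm A_1\bm W))$, and hence the second.
\end{IEEEproof}

\begin{remark}
The exact CRB at $\theta$ is $1/(\gamma g_\theta(\bm W))$, where $g_\theta$ is defined like $g$ but without expectations. It can be smaller than the expression above when $\rank(\bm W)>1$. Its average still dominates the PCRB, by Jensen's inequality and $\mathbb E[g_\theta]\le g$.
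\end{remark}

\section{Problem Formulation}\label{sec_pro}
By (\ref{PCRB}), minimizing the PCRB for a rate target $\bar R$ amounts to
\begin{equation}
\mbox{(P1)}\quad\max_{\bm W\in\mathcal W}\ g(\bm W)\quad\mathrm{s.t.}\quad R(\bm W)\ge\bar R.
\end{equation}
We assume that (P1) is feasible. An optimal solution exists, since the feasible set is compact and $g$ is continuous; at $\bm W=\bm 0$, continuity follows from $0\le g(\bm W)\le\tr(\bm D(0)\bm W)$.

For all $z$, we have $\tr(\bm D(z))\ge\mathbb E[N_t\|\dot{\bm b}\|^2+N_r\|\dot{\bm a}\|^2]>0$. Thus $\bm D(z)\neq\bm 0$ and $g(\bm I_{N_t})>0$. In particular, $\bm 0$ is never optimal: if it is feasible, then $P\bm I_{N_t}/N_t$ is feasible and better.

\section{Optimal Solution to Problem (P1)}\label{sec_sol}
\subsection{Convexity of Problem (P1)}
As a minimum of linear functions, $g$ is concave. Hence (P1) is a convex problem as it stands. To recover the form used in \cite{XZ}, let
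\begin{equation}
\bm B(t,\bm W)=\begin{bmatrix}\tr((\bm A_1+\bm A_2)\bm W)-t&\tr(\bm A_3\bm W)\\ \tr(\bm A_3^H\bm W)&\tr(\bm A_4\bm W)\end{bmatrix}.
\end{equation}
Then $[1,z]\bm B(t,\bm W)[1,z]^H=\tr(\bm D(z)\bm W)-t$. The multiples of the vectors $[1,z]$ are dense in $\mathbb C^2$, so $g(\bm W)\ge t$ if and only if $\bm B(t,\bm W)\succeq\bm 0$. Maximizing $t$ under this constraint and those of (P1) is Problem (P3) of \cite{XZ}. This proves part (i).

\subsection{Rank Properties of the Optimal Solution}
Let $\bm W^\star$ be \emph{any} optimal solution, and set
\begin{equation}
z^\star=-\frac{\tr(\bm A_3\bm W^\star)}{\tr(\bm A_4\bm W^\star)},\qquad\bm D^\star=\bm D(z^\star).
\end{equation}
Let $d_1>0$ be the largest eigenvalue of $\bm D^\star$, and $\bm q_1$ a principal eigenvector. For $z=z^\star$, the linear form that is squared in (\ref{square}) vanishes at $\bm W^\star$. Therefore, as $\bm W\to\bm W^\star$,
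\begin{equation}\label{linear}
g(\bm W)=g(\bm W^\star)+\tr(\bm D^\star(\bm W-\bm W^\star))+O(\|\bm W-\bm W^\star\|_F^2).
\end{equation}

As usual, $\mu\ge0$ is a \emph{multiplier} of the rate constraint if
\begin{equation}\label{mult}
g(\bm W)+\mu(R(\bm W)-\bar R)\le g(\bm W^\star),\quad\forall\,\bm W\in\mathcal W.
\end{equation}
These $\mu$ and $\bm D^\star$ are the $\mu_R^\star$ and $\bm D^\star$ of \cite{XZ}.\footnote{This identification only serves to match the statements. At the optimal dual variables, the Lagrangian of \cite{XZ} never exceeds $g(\bm W^\star)$. Evaluating it at $t=g(\bm W)$ and dropping the nonnegative terms of the other three constraints gives (\ref{mult}). The matrix called $\bm D^\star$ there is $\bm D(z_2^\star)$, where $\tr(\bm D(z_2^\star)\bm W^\star)=g(\bm W^\star)$ by complementary slackness. By (\ref{square}), $z_2^\star=z^\star$.} Since $R(\bm W^\star)\ge\bar R$, (\ref{mult}) implies that \emph{$\bm W^\star$ maximizes $g+\mu R$ over $\mathcal W$}. We distinguish two cases.

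\subsubsection{Case I} \emph{Inactive rate constraint, $\mu=0$.}

\begin{proposition}[{cf.\ \cite[Prop.~2]{XZ}}]\label{prop_inactive}
If $\mu=0$, then $\tr(\bm W^\star)=P$ and the range of $\bm W^\star$ lies in the principal eigenspace of $\bm D^\star$. In particular, $\bm W^\star=P\bm q_1\bm q_1^H$ if $d_1$ is simple.
\end{proposition}
\begin{IEEEproof}
Moving from $\bm W^\star$ toward $P\bm q_1\bm q_1^H$ cannot increase $g$. So (\ref{linear}) gives $Pd_1\le\tr(\bm D^\star\bm W^\star)\le d_1\tr(\bm W^\star)\le Pd_1$. Equality holds throughout, which is the claim.
\end{IEEEproof}

\subsubsection{Case II} \emph{Active rate constraint, $\mu>0$.}

\begin{proposition}[{cf.\ \cite[Prop.~3]{XZ}}]\label{prop_rank}
If $\mu>0$ and $\bm H\bm q_1\ne\bm 0$ for some principal eigenvector $\bm q_1$ of $\bm D^\star$, then
\begin{equation}
\rank(\bm W^\star)\le\rank(\bm H).
\end{equation}
\end{proposition}
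\begin{IEEEproof}
Otherwise, the range of $\bm W^\star$ contains a unit vector $\bm v$ with $\bm H\bm v=\bm 0$. Move power $\epsilon>0$ from $\bm v$ to $\bm q_1$:
\begin{equation}
\bm W_\epsilon=\bm W^\star-\epsilon\bm v\bm v^H+\epsilon\bm q_1\bm q_1^H.
\end{equation}
This matrix lies in $\mathcal W$ when $\epsilon$ is below the least positive eigenvalue of $\bm W^\star$. By (\ref{linear}) and the determinant formula for a rank-one update,
\begin{align}
g(\bm W_\epsilon)-g(\bm W^\star)&=\epsilon(d_1-\bm v^H\bm D^\star\bm v)+O(\epsilon^2),\\
R(\bm W_\epsilon)-R(\bm W^\star)&=\log_2(1+c\epsilon),
\end{align}
where $c=(\bm H\bm q_1)^H(\sigma_c^2\bm I_{N_u}+\bm H\bm W^\star\bm H^H)^{-1}\bm H\bm q_1>0$. Since $\bm v^H\bm D^\star\bm v\le d_1$, a small $\epsilon$ strictly increases $g+\mu R$, a contradiction.
\end{IEEEproof}

This completes the proof of parts (ii) and (iii) under the conditions used in \cite{XZ}. The rest of the paper examines these conditions.

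\subsection{Removing the Non-Degeneracy Conditions}
A fixed nonzero vector lies outside the kernel of almost every $\bm H$. However, $\bm q_1$ varies with $\bm H$ through $z^\star$. The almost-sure assertion in \cite[App.~B]{XZ} therefore needs the following fact, whichever proof of (iii) is used.

\begin{proposition}\label{prop_generic}
Let $N_u\ge2$. For all $\bm H$ outside a set of Lebesgue measure zero, and for all $z\in\mathbb C$, the matrix $\bm D(z)$ has a principal eigenvector outside the kernel of $\bm H$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app_generic}.
\end{IEEEproof}

Together with Proposition~\ref{prop_rank}, this gives (iii) in its almost-sure form.

\begin{corollary}\label{cor_as}
Let $N_u\ge2$, and let $\bm H$ have a density, as under Rician or Rayleigh fading. Almost surely, for all $P$ and $\bar R$ with $\mu>0$, every optimal solution to (P1) has rank at most $\rank(\bm H)$.
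\end{corollary}

If one optimal solution of low rank is enough, no condition on eigenvectors or multipliers is needed.

\begin{proposition}\label{prop_all}
For every $\bm H$, (P1) has an optimal solution whose rank $r$ satisfies $r^2\le T^2+3$, where $T=\rank(\bm H)$. In particular, $r\le T$ if $T\ge2$, and $r\le2$ if $T=1$.
\end{proposition}
\begin{IEEEproof}
Take an optimal $\bm W^\star=\bm V\bm V^H$ of least rank $r$, with $\bm V\in\mathbb C^{N_t\times r}$. For a Hermitian $r\times r$ matrix $\bm\Delta$, put $\bm S=\bm V\bm\Delta\bm V^H$ and impose
\begin{equation}
\bm H\bm S\bm H^H=\bm 0,\quad\tr(\bm S)=0,\quad\tr((\bm A_3+z^\star\bm A_4)\bm S)=0.
\end{equation}
These are at most $T^2+1+2$ independent real linear equations in $r^2$ real unknowns. If $r^2>T^2+3$, they have a solution $\bm\Delta\neq\bm 0$. Choose its sign so that $\tr(\bm D^\star\bm S)\ge0$. As $\bm S$ is nonzero and traceless, $\bm\Delta$ has a negative eigenvalue, and we scale it by a positive factor so that its least eigenvalue is $-1$.

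Then $\bm W^\star+\bm S=\bm V(\bm I_r+\bm\Delta)\bm V^H\succeq\bm 0$ has the same power and rate as $\bm W^\star$, and smaller rank. By (\ref{square}), $g(\bm W^\star+\bm S)=\tr(\bm D^\star(\bm W^\star+\bm S))\ge g(\bm W^\star)$. This contradicts the choice of $r$.
\end{IEEEproof}

\begin{corollary}[{cf.\ \cite[Cor.~1]{XZ}}]
Whether or not $d_1$ is simple, $g$ has a maximizer over $\mathcal W$ of the form $\bm W_s=P\bm q_1\bm q_1^H$. It solves (P1) whenever $\bar R\le R(\bm W_s)$.
\end{corollary}
\begin{IEEEproof}
Proposition~\ref{prop_all} with $\bm H=\bm 0$ and $\bar R=0$ gives a rank-one maximizer, and Proposition~\ref{prop_inactive} gives its form. A maximizer over $\mathcal W$ is optimal whenever it is feasible.
\end{IEEEproof}

\section{Analytical Examples}\label{sec_ex}
We now show, within the model of \cite{XZ}, that the hypotheses of Propositions~\ref{prop_inactive}--\ref{prop_generic} cannot be dropped. Let $N_t=2$, and let $\theta$ be a zero-mean Gaussian variable. As its variance tends to zero, $\mathbb E[\dot u]$, $\mathbb E[\dot u\cos2u]$, and $\mathbb E[\dot u^2\cos2u]$ tend to $\kappa$, $\kappa$, and $\kappa^2$. Fix a variance for which all three are positive.

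In the orthonormal basis $\bm e_1=[1,1]^T/\sqrt2$, $\bm e_2=[-j,j]^T/\sqrt2$, we have
\begin{equation}
\bm a=\sqrt2\begin{bmatrix}\cos u\\ \sin u\end{bmatrix},\qquad
\dot{\bm a}=\sqrt2\,\dot u\begin{bmatrix}-\sin u\\ \cos u\end{bmatrix}.
\end{equation}
Also, $\|\dot{\bm b}\|^2=\dot u^2N_r(N_r^2-1)/3$. Let $\bm W$ have diagonal entries $w_1,w_2$ and upper-right entry $\xi$ in this basis. All terms containing $\sin u\cos u$ are odd in $\theta$ and average to zero. Hence $\bm A_1+\bm A_2=\mathrm{diag}\{c_1,c_2\}$ with $c_1,c_2>0$, and
\begin{align}
c_1-c_2&=\tfrac23N_r(N_r^2-4)\,\mathbb E[\dot u^2\cos2u],\\
\tr(\bm A_3\bm W)&=2N_r\big(\mathbb E[\dot u\cos2u]\,\mathrm{Re}\,\xi+j\,\mathbb E[\dot u]\,\mathrm{Im}\,\xi\big).
\end{align}
By (\ref{square}) with $z=0$,
\begin{equation}\label{ex}
g(\bm W)\le c_1w_1+c_2w_2,
\end{equation}
with equality if and only if $\xi=0$.

\subsection{Active Rate Constraint with a Single-Antenna User}
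Let $N_r\ge3$, so that $c_1>c_2$. Take $\bm H=\bm e_2^H$ and $\bar R=\log_2(1+P/(2\sigma_c^2))$. The rate constraint reads $w_2\ge P/2$. By (\ref{ex}), the unique optimal solution is $(P/2)\bm I_2$. It has \emph{rank two}, although $\rank(\bm H)=1$.

The same happens for all nearby channels. To see this, let $\bm H_k\to\bm e_2^H$. For each $\epsilon\in(0,P/2)$, the matrix $\mathrm{diag}\{P/2-\epsilon,P/2+\epsilon\}$ exceeds the rate target for all large $k$. Let $\bm W_k$ be optimal for $\bm H_k$. Every limit point of $\bm W_k$ is feasible for $\bm e_2^H$, and has objective value at least $P(c_1+c_2)/2-\epsilon(c_1-c_2)$ for all such $\epsilon$. By uniqueness, $\bm W_k\to(P/2)\bm I_2$, so $\bm W_k$ has rank two for large $k$.

For large $k$ a multiplier exists, because a strictly feasible convex problem with a finite optimal value has one \cite[Sec.~5.2.3]{BV}. It is positive by (\ref{mult}), since $g(\bm W_k)<Pc_1=g(P\bm e_1\bm e_1^H)$.

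Thus, for $N_u=1$, statement (iii) fails on an open set of channels, which has positive probability under Rician fading. By Proposition~\ref{prop_rank}, $\bm H\bm q_1=\bm 0$ throughout this set. The bound $r\le2$ of Proposition~\ref{prop_all} is therefore sharp. The need for a second beam agrees with the findings of \cite{XZ2,AY} for related single-antenna models.

\subsection{Inactive Rate Constraint with a Repeated Eigenvalue}
Let $N_r=2$, so that $c_1=c_2$. Take $\bm H=\bm I_2$ and
\begin{equation}
\log_2(1+P/\sigma_c^2)<\bar R<2\log_2(1+P/(2\sigma_c^2)).
\end{equation}
By (\ref{ex}), $(P/2)\bm I_2$ maximizes $g$ over $\mathcal W$. It also exceeds the rate target, so $\mu=0$. However, a rank-one matrix in $\mathcal W$ has rate at most $\log_2(1+P/\sigma_c^2)$ and is infeasible. Hence (ii) fails in this example, where $\bm D^\star=c_1\bm I_2$.

\section{Conclusions}\label{sec_con}
The convexity and rank properties of PCRB-optimal MIMO ISAC transmission were derived from one completed square and one exchange of power. The rank bound of \cite{XZ} was proved for every optimal solution under the condition used there, and that condition was shown to hold almost surely for multi-antenna users. Every channel of rank at least two was shown to admit an optimal solution within the bound. For a single-antenna user, two beams always suffice, and they can be necessary on an open set of channels.

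\appendices
\section{Proof of Proposition \ref{prop_generic}}\label{app_generic}
We describe a principal eigenvector by three real parameters, and compare this with the $2N_u\ge4$ real equations needed to annihilate it.

Let $\bm\omega=(s,\mathrm{Re}\,z,\mathrm{Im}\,z)\in\mathbb R^3$. The columns of the matrices $\frac{\partial^k}{\partial s^k}\adj(s\bm I_{N_t}-\bm D(z))$, $0\le k<N_t$, form a finite family of polynomial maps $\bm p:\mathbb R^3\to\mathbb C^{N_t}$ that does not depend on $\bm H$.

Fix $z$. Let $\bm D(z)$ have orthonormal eigenvectors $\bm f_i$ and eigenvalues $\lambda_1\ge\dots\ge\lambda_{N_t}$, where $\lambda_1$ has multiplicity $m$. Then
\begin{equation}
\adj(s\bm I_{N_t}-\bm D(z))=\sum_i\Big(\prod_{l\ne i}(s-\lambda_l)\Big)\bm f_i\bm f_i^H.
\end{equation}
At $s=\lambda_1$, the product vanishes to order exactly $m-1$ if $i\le m$, and to order $m$ otherwise. The $(m-1)$-th derivative there is thus a nonzero multiple of the projector $\sum_{i\le m}\bm f_i\bm f_i^H$. So some $\bm p(\bm\omega)$ is a nonzero vector of the principal eigenspace.

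Suppose that $\bm H=[\bm h_1,\dots,\bm h_{N_t}]$ annihilates the principal eigenspace of some $\bm D(z)$. Then $\bm H\bm p(\bm\omega)=\bm 0$ and $p_n(\bm\omega)\ne0$ for some $\bm p$, $\bm\omega$, and $n$. That is,
\begin{equation}
\bm h_n=-\sum_{i\ne n}\frac{p_i(\bm\omega)}{p_n(\bm\omega)}\bm h_i.
\end{equation}
For each of the finitely many pairs $(\bm p,n)$, such $\bm H$ therefore lie in a smooth image of an open subset of $\mathbb R^{3+2N_u(N_t-1)}$. For $N_u\ge2$, this dimension is less than $2N_uN_t$, so each image has measure zero in $\mathbb C^{N_u\times N_t}$. This proves Proposition~\ref{prop_generic}.

\end{document}
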